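\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PN}{\mathcal{P}(\N)}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\nil}{\mathit{nil}}

\title{Quasi-Polish Spaces and Convergent Approximation Spaces:\\
A Direct Proof of Their Coincidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much of the theory of quasi-Polish spaces is needed to recognize them as
the countably based $T_0$ convergent approximation spaces? Ver\'onica Becher
and Serge Grigorieff obtained this characterization from two theorems of
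Matthew de Brecht and a combinatorial construction. We prove it from the
definitions alone. One formula turns a complete quasi-metric into a convergent
approximation relation, and another turns such a relation into a complete
quasi-metric. The characterizations by Choquet games follow with little extra
work.
\end{abstract}

\section{Introduction}

Quasi-Polish spaces, introduced by \citet{deBrecht2013}, are the countably
based spaces whose topology comes from a complete quasi-metric. They carry
much of classical descriptive set theory over to spaces that need not be
Hausdorff. \citet{BG2015} described the same class without distances, by means
of a relation $\ll$ between open sets whose infinite chains shrink to points.
Their main theorem reads as follows.
\begin{quote}
\emph{A space is quasi-Polish if and only if it is a $T_0$ convergent
approximation space with a countable basis.}
\end{quote}
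It has since served, for instance, in the study of powerspaces by
\citet{deBrechtKawai2019}.

Each half of the original proof rests on a structure theorem of de Brecht. To
obtain $\ll$, the space is represented as a $\bPi^0_2$ subset of $\PN$. This
subset is described by a list of clauses, and $\ll$ is defined by cases
according to the first unsolved clause. The converse invokes the
characterization of quasi-Polish spaces by the Choquet game. In the streamlined
account of \citet[Theorems 10.1 and 11.7]{Chen2018}, that characterization
depends in turn on the theorem about continuous open images of quasi-Polish
spaces.

Later work presents quasi-Polish spaces as spaces of ideals of a transitive
relation, or as spaces of filters \citep{dBPS2020,deBrecht2020,KY2026}. This
suggests a shorter converse, since the points of the space can be identified
with the ideals of $\ll$. To reach a complete quasi-metric in this way, one
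still embeds the space in $\PN$ and applies de Brecht's remetrization theorem
for $\bPi^0_2$ subspaces. In the other direction, these presentations force
convergence by attaching an integer counter to the names of open sets. An
approximation relation has to be defined on the open sets themselves.

The proof given here needs no embedding in $\PN$, no Borel class and no game,
and it relies on no outside result. Let $(O_n)_{n\in\N}$ be a basis closed
under finite intersections. Given a complete quasi-metric, we put
$w(U)=\sum\{2^{-n}\mid U\subseteq O_n\}$ and let $U\ll V$ when a closed ball of
radius at most $w(V)-w(U)$ lies between $V$ and $U$. Along a chain these bounds
telescope, so the radii tend to $0$ without any counter. Given instead a
relation $\ll$, we let $s_n(x)$ be the least $k$ with $x\in O_k$ and
$O_n\ll O_k$, and put $d(x,y)=\sup\{2^{-n}\mid s_n(y)>s_n(x)\}$. Along a Cauchy
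sequence each $s_n$ is eventually non-increasing, hence eventually constant,
and the final values determine the limit.

Several ingredients are borrowed. The nested balls argument is the one behind
the winning strategies of \citet{Choquet1969} and \citet{deBrecht2013}; see
\citet{GLN2017} for a version with formal balls. Sums such as $w$ are familiar
in domain theory, notably as measurements \citep{Martin2000}, and bounding a
distance by the increment of a bounded function is the device of
\citet{Caristi1976}. The formula for $d$ combines the usual quasi-metric of
$\PN$ with the classical use of least witnesses to remetrize a $G_\delta$ set.
Extracting a cofinal chain from a countable filter is standard in the work on
ideals cited above. Our contribution is the two constructions, which let these
elementary tools replace the structure theory.

Definitions are collected in \S\ref{s:prelim}, and the theorem is proved in
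\S\ref{s:main}. In \S\ref{s:games}, on which that proof does not depend, we
derive the characterizations by Choquet games.

\section{Preliminary Notions}\label{s:prelim}

A decreasing sequence of open sets \emph{converges to} $x$ if its terms form a
neighborhood basis of $x$. Two decreasing sequences of open sets are
\emph{interlaced} if every term of each one includes a term of the other. They
then have the same intersection and converge to the same points. ``Almost all''
means ``all but finitely many''.

When $X$ has a countable basis, we fix an enumeration $(O_n)_{n\in\N}$,
possibly with repetitions, of a basis that contains $X$ and is closed under
finite intersections. Its members are called \emph{basic} sets.

\subsection{Quasi-Polish Spaces}

\begin{definition}[\citealp{deBrecht2013}]\leavevmode
\begin{enumerate}
\item A \emph{quasi-metric} on $X$ is a map $d:X^2\to[0,\infty)$ such that
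$d(x,z)\le d(x,y)+d(y,z)$, and such that $d(x,y)=d(y,x)=0$ exactly when $x=y$.
In its topology, the open balls $B(x,r)=\{y\mid d(x,y)<r\}$, for $r>0$, form a
neighborhood basis of $x$.
\item A sequence $(x_i)_{i\in\N}$ is \emph{Cauchy} if
$\sup_{j\ge i}d(x_i,x_j)\to0$ as $i\to\infty$. The quasi-metric is
\emph{complete} if for each Cauchy sequence there is a point $x$ with
$d(x_i,x)\to0$ and $d(x,x_i)\to0$.
\item A space is \emph{quasi-Polish} if it has a countable basis and its
topology is that of a complete quasi-metric.
\end{enumerate}
\end{definition}

We also use the \emph{closed balls} $B[x,r]=\{y\mid d(x,y)\le r\}$, where $r=0$
is allowed. They need not be closed sets.

\subsection{Approximation Spaces}

\begin{definition}[\citealp{BG2015}]\label{def:approx}
Let $\ll$ be a binary relation on a basis $\mathcal B$ of $X$. A \emph{chain}
is a sequence $(U_i)_{i\in\N}$ in $\mathcal B$ with $U_i\ll U_{i+1}$ for all
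$i$. We call $\ll$ an \emph{approximation relation} if, for $T,U,V$ ranging
over $\mathcal B$,
\begin{enumerate}
\item[(1)] $U\ll V$ implies $U\supseteq V$;
\item[(2)] $T\supseteq U\ll V$ implies $T\ll V$;
\item[(3)] whenever $x\in U$, there is $V$ with $x\in V$ and $U\ll V$;
\item[(4)] every chain has nonempty intersection.
\end{enumerate}
It is \emph{convergent} if it satisfies the stronger condition
\begin{enumerate}
\item[(4$^+$)] every chain converges to a point.
\end{enumerate}
A \emph{(convergent) approximation space} is a space with a (convergent)
approximation relation on some basis.
\end{definition}

Becher and Grigorieff observed that the choice of the basis is immaterial. We
include the short argument.

\begin{lemma}\label{l:basis}
Every basis $\mathcal C$ of a (convergent) approximation space carries a
(convergent) approximation relation.
\end{lemma}

\begin{proof}
Given $\ll$ on $\mathcal B$, relate $C$ to $D$ in $\mathcal C$ when
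$C\supseteq U\ll V\supseteq D$ for some $U,V\in\mathcal B$. Conditions (1) and
(2) are clear. For (3), choose $U$, $V$ and $D$ in turn around the given point
of $C$. If $C_i\supseteq U_i\ll V_i\supseteq C_{i+1}$ for all $i$, then
$V_i\supseteq U_{i+1}\ll V_{i+1}$. So $(V_i)$ is a chain for $\ll$ interlaced
with $(C_i)$, which gives (4), respectively (4$^+$).
\end{proof}

\section{Complete Quasi-Metrics versus Approximation Relations}\label{s:main}

\subsection{From a Quasi-Metric to an Approximation Relation}

In a space with a countable basis, define the \emph{weight} of an open set $U$
as
\[
w(U)=\sum_{n\,:\,U\subseteq O_n}2^{-n}.
\]
Then $0\le w(U)\le2$, and $V\subseteq U$ implies $w(V)\ge w(U)$. If moreover
$O_n$ includes $V$ but not $U$, then $w(V)-w(U)\ge2^{-n}$.

\begin{proposition}\label{p:forward}
Every quasi-Polish space is a convergent approximation space.
\end{proposition}

\begin{proof}
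Fix a complete quasi-metric $d$ for the space $X$. For open sets $U,V$, let
\[
U\ll V\iff \exists x\in X\ \exists r\ge0\
\bigl(\,V\subseteq B[x,r]\subseteq U\ \text{ and }\ r\le w(V)-w(U)\,\bigr).
\]
Condition (1) is built in. Condition (2) holds because enlarging $U$ does not
increase $w(U)$.

\emph{Condition (3).} Let $x\in U$. If $U$ is included in every neighborhood of
$x$, then $U=\bigcap_{r>0}B(x,r)=B[x,0]$, so $U\ll U$. Otherwise, some $O_n$
contains $x$ and does not include $U$. Take $0<r\le2^{-n}$ with
$B[x,r]\subseteq U\cap O_n$, and let $V=B(x,r)$. Then $x\in V$ and
$w(V)-w(U)\ge2^{-n}\ge r$, so $U\ll V$.

\emph{Condition (4$^+$).} Let $(U_i)$ be a chain, with
\[
U_{i+1}\subseteq B[x_i,r_i]\subseteq U_i,\qquad r_i\le w(U_{i+1})-w(U_i).
\]
Then $\sum_i r_i\le2$, so $r_i\to0$. For $j>i$ we have
$x_j\in U_j\subseteq U_{i+1}$, hence $d(x_i,x_j)\le r_i$. Thus $(x_i)$ is
Cauchy; let $x$ be the limit given by completeness. Letting $j\to\infty$ in
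$d(x_i,x)\le r_i+d(x_j,x)$ gives $x\in B[x_i,r_i]\subseteq U_i$ for all $i$.
Finally, $U_{i+1}\subseteq B[x,\,d(x,x_i)+r_i]$, and these radii tend to $0$.
So $(U_i)$ converges to $x$.
\end{proof}

\subsection{From an Approximation Relation to a Quasi-Metric}

\begin{proposition}\label{p:backward}
Every $T_0$ convergent approximation space $X$ with a countable basis is
quasi-Polish.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:basis}, there is a convergent approximation relation $\ll$ on
the basic sets. With $\min\emptyset=\infty$ and $\sup\emptyset=0$, let
\begin{align*}
s_n(x)&=\min\{k\mid x\in O_k\text{ and }O_n\ll O_k\},\\
d(x,y)&=\sup\{2^{-n}\mid s_n(y)>s_n(x)\}.
\end{align*}
Conditions (1) and (3) give (a) below, and (b) restates the definition of $d$:
\begin{align}
x\in O_n&\iff s_n(x)<\infty,\tag{a}\\
d(x,y)<2^{-N}&\iff s_n(y)\le s_n(x)\text{ for all }n\le N.\tag{b}
\end{align}

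\emph{The map $d$ is a quasi-metric.} Clearly $d(x,x)=0$. If $s_n(z)>s_n(x)$,
then $s_n(y)>s_n(x)$ or $s_n(z)>s_n(y)$. Hence
$d(x,z)\le\max\{d(x,y),d(y,z)\}$. If $d(x,y)=d(y,x)=0$, then $x$ and $y$ lie in
the same basic sets by (a), so $x=y$ since $X$ is $T_0$.

\emph{It induces the topology of $X$.} The set $\{y\mid s_n(y)\le k\}$ is a
union of basic sets if $k<\infty$, and is $X$ if $k=\infty$. By (b), each ball
$B(x,2^{-N})$ is therefore open in $X$. Conversely, if $x\in O_n$, then
$B(x,2^{-n})\subseteq O_n$ by (a) and (b).

\emph{It is complete.} Let $(x_i)$ be Cauchy. By (b), for each $n$ the sequence
$(s_n(x_i))_i$ is eventually non-increasing in $\N\cup\{\infty\}$. So it is
eventually equal to some $t_n$. Call a basic set \emph{large} if it contains
$x_i$ for almost all $i$. For each $n$ there are two cases.
\begin{itemize}
\item If $t_n=\infty$, then $x_i\notin O_n$ for almost all $i$.
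\item If $t_n<\infty$, then $O_n\ll O_{t_n}$ and both sets are large.
\end{itemize}

\emph{Claim.} There is a point $x$ whose basic neighborhoods are exactly the
large sets.

\emph{Proof of Claim.} List the large sets as $L_0,L_1,\ldots$, allowing
repetitions, and let $U_0=X$. If $U_j$ is large, so is $U_j\cap L_j$, and the
second case provides a large $U_{j+1}$ with $U_j\cap L_j\ll U_{j+1}$. By (2),
$(U_j)$ is a chain, so it converges to some $x$. Every large set contains $x$,
because $x\in U_{j+1}\subseteq L_j$. Every basic neighborhood of $x$ includes
some $U_j$, and so is large. This proves the Claim.

\smallskip
We now check that $s_n(x)=t_n$ for all $n$. If $t_n=\infty$, then $O_n$ is not
large, so $x\notin O_n$ and $s_n(x)=\infty$. Suppose $t_n<\infty$. By the Claim
and the two cases, for almost all $i$ the points $x$ and $x_i$ lie in the same
sets $O_k$ with $k\le t_n$. Taking such an $i$ with $s_n(x_i)=t_n$, we get
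$s_n(x)=t_n$. Thus, for each $n$, we have $s_n(x_i)=s_n(x)$ for almost all $i$.
By (b), both $d(x_i,x)$ and $d(x,x_i)$ tend to $0$.
\end{proof}

\subsection{The Two Classes Coincide}

\begin{theorem}[{\citealp[\S3.4]{BG2015}}]\label{thm:main}
A space is quasi-Polish if and only if it is a $T_0$ convergent approximation
space with a countable basis.
\end{theorem}

\begin{proof}
A quasi-Polish space has a countable basis by definition. It is $T_0$ because
$x\ne y$ implies $d(x,y)>0$ or $d(y,x)>0$. Now apply
Propositions~\ref{p:forward} and~\ref{p:backward}.
\end{proof}

\section{Characterizations by Choquet Games}\label{s:games}

\begin{definition}
In round $i$ of the \emph{Choquet game} $\Ch(X)$, player Empty chooses an open
set $U_i$, included in $V_{i-1}$ if $i>0$, and a point $x_i\in U_i$. Player
Nonempty answers with an open set $V_i$ such that $x_i\in V_i\subseteq U_i$.
Nonempty wins if $\bigcap_iV_i\ne\emptyset$. A winning strategy for Nonempty is
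\emph{convergent} if $(V_i)$ converges to a point in every play that follows
it. It is \emph{stationary} if $V_i$ depends only on $(x_i,U_i)$.
\end{definition}

\subsection{Stationary Strategies}

The next theorem is a direct translation between relations and strategies. Its
proof is a shortened form of the original one.

\begin{theorem}[{\citealp[\S3.3]{BG2015}}]\label{thm:stationary}
A space $X$ with a well-orderable basis is a (convergent) approximation space
if and only if Nonempty has a stationary (convergent) winning strategy in
$\Ch(X)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:basis}, we may take $\ll$ on a well-ordered basis $\mathcal B$.
Nonempty answers $(x,U)$ with the least $V\in\mathcal B$ such that $x\in V$ and
$U\supseteq T\ll V$ for some $T\in\mathcal B$. This move exists by (3) and is
legal by (1). The successive answers form a chain by (2), so (4), respectively
(4$^+$), applies to them.

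Conversely, let $\sigma$ be a stationary winning strategy. For open sets $U,V$,
let $U\ll V$ if $V=\sigma(x,T)$ for some open $T\subseteq U$ and some $x\in T$.
Conditions (1)--(3) are immediate. If $(U_i)$ is a chain, then $U_1,U_2,\ldots$
are the moves of Nonempty in a play that follows $\sigma$. This gives (4), and
(4$^+$) if $\sigma$ is convergent.
\end{proof}

\subsection{Arbitrary Strategies}

With a countable basis, the weight $w$ lets us drop stationarity.

\begin{theorem}\label{thm:arbitrary}
If $X$ has a countable basis and Nonempty has a (convergent) winning strategy
$\sigma$ in $\Ch(X)$, then $X$ is a (convergent) approximation space.
\end{theorem}

\begin{proof}
A \emph{position} $p$ is a finite sequence of complete rounds played according
to $\sigma$. Let $V_p$ be the last move of Nonempty in $p$, with $V_{\nil}=X$
for the empty position $\nil$. From $p$, Empty may play $(x,V_p\cap O_n)$ for
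any $x\in V_p\cap O_n$, and the answers of $\sigma$ cover $V_p\cap O_n$. As $X$
has a countable basis, we can choose a countable set $S(p,n)$ of the resulting
positions such that
\[
V_p\cap O_n=\bigcup_{q\in S(p,n)}V_q .
\]
Let $P$ be the least set of positions that contains $\nil$ and includes
$S(p,n)$ for all $p\in P$ and $n\in\N$. It is countable; fix an injection
$e:P\times\N\to\N$. For basic sets $U,V$, let $U\ll V$ if $V\subseteq U$ and,
for all $(p,n)\in P\times\N$,
\[
\bigl(U\subseteq V_p\cap O_n\ \text{ and }\ 2^{-e(p,n)}>w(V)-w(U)\bigr)
\ \Longrightarrow\ \exists q\in S(p,n)\ \ V\subseteq V_q .
\]
Condition (1) is built in. Condition (2) holds because enlarging $U$ can only
remove requirements on $V$.

\emph{Condition (3).} Let $x\in U$. For each $(p,n)$ with
$U\subseteq V_p\cap O_n$, pick $q(p,n)\in S(p,n)$ with $x\in V_{q(p,n)}$. If
$U$ is included in every neighborhood of $x$, these choices show that $U\ll U$.
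Otherwise, some $O_m$ contains $x$ and does not include $U$. Let $V$ be a basic
neighborhood of $x$ included in $U\cap O_m$ and in the finitely many chosen
sets $V_{q(p,n)}$ with $e(p,n)<m$. Then $w(V)-w(U)\ge2^{-m}$, so $U\ll V$.

\emph{Conditions (4) and (4$^+$).} Let $(U_i)$ be a chain, with $U_i=O_{n_i}$.
Say that an open set is \emph{reached} if it includes some $U_i$. Suppose
$p\in P$ and both $V_p$ and $O_n$ are reached. Since $w(U_{i+1})-w(U_i)\to0$,
the displayed implication applies to $U_i\ll U_{i+1}$ for almost all $i$. So
$V_q$ is reached for some $q\in S(p,n)$. Starting from $p_0=\nil$, we can
therefore choose $p_{j+1}\in S(p_j,n_j)$ with $V_{p_{j+1}}$ reached. These
positions form a play that follows $\sigma$. As $V_{p_{j+1}}\subseteq U_j$, the
sequences $(V_{p_j})$ and $(U_i)$ are interlaced. This gives (4), and (4$^+$)
if $\sigma$ is convergent.
\end{proof}

Theorems~\ref{thm:main}, \ref{thm:stationary} and~\ref{thm:arbitrary} yield the
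following. The equivalence of items 1 and 2 is Theorem~51 of
\citet{deBrecht2013}, which was an input to the original proof of
Theorem~\ref{thm:main}. Item 3 was added by \citet{BG2015}.

\begin{corollary}
For a $T_0$ space $X$ with a countable basis, these statements are equivalent.
\begin{enumerate}
\item $X$ is quasi-Polish.
\item Some winning strategy for Nonempty in $\Ch(X)$ is convergent.
\item Some winning strategy for Nonempty in $\Ch(X)$ is both convergent and
stationary.
\end{enumerate}
\end{corollary}

\begin{remark}
Read without convergence, Theorems~\ref{thm:stationary}
and~\ref{thm:arbitrary} show that on a countably based space Nonempty has a
stationary winning strategy as soon as he has a winning strategy.
\citet{DM2010} proved this for $T_1$ spaces, using bases in which each member
has only finitely many supersets. The argument above needs no separation axiom.
\end{remark}

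\end{document}
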